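# Localization Dichotomy for Interacting Insulators in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish a localization dichotomy for interacting, non-periodic insulators in three dimensions. The charge of an invertible $U(1)$-invariant state of a spin system on $\mathbb Z^3$ can be localized on sites by a charge conserving local evolution if and only if its Hall potential, a primitive of the Hall conductivity, is bounded. Consequently, the Hall potential modulo bounded functions is a complete invariant of three-dimensional spin phases protected by charge conservation.

## 1 Introduction

An exponentially localized Wannier basis splits the charge of a band insulator into commuting, local, integer valued pieces, each of which has a sharp value in the ground state. For periodic systems in two and three dimensions such a basis exists precisely when the Hall conductivity vanishes [7, 21]. That the two-dimensional statement survives without periodicity was conjectured in [16], and was recently proved on the lattice by Bols [4].

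An interacting insulator has no Fermi projection, but one can still ask whether its charge can be localized. Is there a charge conserving local evolution after which every site carries a definite charge? For a short-range entangled state this asks whether the state is an atomic insulator, and an answer requires a *complete* set of invariants for a class of symmetry protected phases. Completeness is known for spin chains [13, 20], and for two-dimensional states with a finite symmetry group that admit a symmetric entangler [5]. We know of no such result in three dimensions.

In this paper we answer the question for all invertible states of spin systems on $\mathbb Z^3$, without assuming periodicity or weak coupling. The Hall conductivity of a three-dimensional insulator is the gradient of a function $\vartheta$, which we call the *Hall potential*. The substantial half of our result is the implication
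$$\vartheta\ \text{is bounded}\quad\Longrightarrow\quad\text{the charge can be localized.}$$
The converse also holds, and $\vartheta$ modulo bounded functions is the only invariant which charge conservation adds to the underlying phase. Thus a single quantum Hall layer in the three-dimensional vacuum can be removed, whereas an infinite stack of equal layers cannot, however sparse it is.

We treat spin systems, that is, lattice bosons, and not fermions. Our theorem is therefore a many-body counterpart of the theorem of [4] and does not contain it.

### 1.1 Strategy of proof

It suffices to treat a short-range entangled state, with vector $\Omega$. We divide space into blocks $A$ of size $L$ and give each block a rotor with angle $\theta_A$. Write $\theta\cdot Q=\sum_A\theta_AQ_A$. The wave function $\theta\mapsto e^{-i\theta\cdot Q}\Omega$ has a definite charge in every block, because each rotor compensates the fluctuations of its block. Up to an integer shift of these charges, it can be prepared by charge conserving gates provided that
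$$e^{i\theta\cdot(Q-\nu)}\Omega=\prod_sR_s(\theta)\,\Omega$$
for integers $\nu_A$ and local unitaries $R_s$, each depending only on differences of nearby angles *modulo $2\pi$*. For real angles, quasi-adiabatic evolution provides such unitaries. The difficulty is periodicity.

A twist by $2\pi$ across a wall between two blocks is implemented by a many-body version of the boundary unitary of [4]. Restricted to a piece of the wall, it creates a flux tube along the rim. We show that this tube can be created by a shallow circuit (Proposition 4.1), which allows us to close the twist to a loop. Along the lines where three blocks meet we then close a two-parameter family (Lemma 5.2). What remains is a line bundle over a three-torus at each point where four blocks meet. Its Chern numbers are differences of real numbers $b_f$ attached to the incident lines, and these are bounded if $\vartheta$ is (Lemma 5.3).

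Each $b_f$ can be changed by an integer at will. However, at a fixed scale we only learn that $b_f$ varies slowly modulo one. If it wound around the circle over very long distances, unbounded corrections would be needed. We exclude this by comparing the constructions at the scales $L,2L,4L,\dots$ (Proposition 5.4).

All of this holds up to errors $O(L^{-\infty})$. A quadratically convergent iteration removes the errors (Proposition 7.1).

### 1.2 Relation to prior work

We work in the framework of Kapustin and Sopenko [11, 12], from whom we take the formula for the Hall response. Dressed charges and many-body boundary unitaries appear in [2]. The invariant of Section 2.1 is a uniformly finite homology class in the sense of [3]. For free fermions, weak invariants without periodicity were studied in [14].

Group cohomology predicts that there is no intrinsically three-dimensional phase protected by $U(1)$ alone [8]. Homotopy theoretic approaches to such predictions are developed in [15]. Our use of fluctuating angles is a form of the decorated domain wall construction [9]. Rotors were used to build Hall states in [10], and group valued ancillas were used to disentangle symmetries in [22, 23]. Line bundles obtained by cutting families of one-dimensional states, and the pumping of Chern number along a line, appear in [1, 24].

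Proposition 4.1 uses the split property [17], in the spirit of the proof that invertible spin chains are short-range entangled [13]. Proposition 7.1 is related to stability theorems under local topological order [6, 18]. We prove it directly because we need a threshold that does not depend on the on-site dimension.

**Organization of the paper.** Section 2 states the results and Section 3 collects locality estimates. Section 4 introduces twists and flux tubes, and Section 5 makes the twists periodic. Section 6 localizes the charge approximately. Section 7 does so exactly and proves the main theorems. Section 8 proves the invariance of the Hall potential.

## 2 Setup and main results

A *spin system* assigns to each $x\in\mathbb Z^3$ a finite-dimensional Hilbert space and a self-adjoint *charge* $q_x$ on it with integer spectrum. The dimensions and the norms $\|q_x\|$ are bounded. We write $\mathcal A_X$ for the observables supported in $X$, and $Q_X=\sum_{x\in X}q_x$. An observable is *neutral*, and a state is *invariant*, if it is fixed by the rotations $\bigotimes_x\operatorname{Ad}e^{itq_x}$.

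A *$k$-chain* is an antisymmetric family of self-adjoint observables $c_{x_0\dots x_k}$ such that, for a single function $\varkappa(r)=O(r^{-\infty})$,
$$\|c_{x_0\dots x_k}\|\le\varkappa(\operatorname{diam}\{x_0,\dots,x_k\}),\qquad \operatorname{dist}\big(c_{x_0\dots x_k},\mathcal A_{B_r(x_0)}\big)\le\varkappa(r).$$
It is *real* if its entries are real numbers. Its boundary is $(\partial c)_{x_0\dots x_{k-1}}=\sum_yc_{x_0\dots x_{k-1}y}$.

A *locally generated automorphism* (LGA) is the time-one solution of $\dot\alpha_t(a)=\sum_x\alpha_t(i[F_x(t),a])$, where $F(t)$ is a 0-chain depending continuously on $t$, with uniform bounds. It *conserves charge* if all $F_x(t)$ are neutral. Finite depth circuits with gates of bounded size are LGAs, and they conserve charge if the gates are neutral.

Product states are always pure. We write $\psi\sim\psi'$ if $\psi\otimes\phi=(\psi'\otimes\phi')\circ\alpha$ for product states $\phi,\phi'$ of auxiliary systems and an LGA $\alpha$, after an on-site identification of the two stacked systems. We write $\psi\sim_Q\psi'$ if in addition $\phi,\phi'$ are invariant and both $\alpha$ and the identification conserve charge.

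A state $\phi\circ\alpha$, with $\phi$ a product state and $\alpha$ an LGA, is *short-range entangled* (SRE). A state $\psi$ is *invertible* if $\psi\otimes\psi'$ is SRE for some $\psi'$. An invariant SRE or invertible state is called an *SRE* or *invertible insulator*. No symmetry is required of $\alpha$ or $\psi'$ here.

Finally, $\psi^\circ$ denotes the state $\psi$ with all charges set to zero. Clearly $\psi\sim\psi'$ implies $\psi^\circ\sim_Q\psi'^\circ$.

### 2.1 Hall potential

A *polarization* of $\psi$ is a neutral 1-chain $K$ such that the GNS vector of $\psi$ is an eigenvector of every $q_x-(\partial K)_x$. Gapped ground states of charge conserving interactions have polarizations, obtained by applying the quasi-adiabatic filter to the current [11, §2.3], [12, §4].

An SRE insulator $\phi\circ\alpha$ is such a ground state: average the terms $\alpha^{-1}(1-|\phi_x\rangle\langle\phi_x|)$ over the rotations. For an invertible insulator, take a polarization of $\psi\otimes\psi'^\circ$ and evaluate the second factor in $\psi'$.

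The *Hall chain* is the real 2-chain
$$m_{xyz}=2\pi\,\psi\big(i[q_x,K_{yz}]+i[q_y,K_{zx}]+i[q_z,K_{xy}]\big).$$
In two dimensions, its sum over three sectors is the Hall conductance in units of $e^2/h$ [11]. We have $\partial m=0$, since $K$ is neutral and $\psi([q_x,(\partial K)_y])=\psi([q_x,q_y])=0$.

For generic points $p,p'\in\mathbb R^3$, join them by a generic polygonal path and put
$$\vartheta(p')-\vartheta(p)=\sum_{\{x,y,z\}}m_{xyz}\,I(x,y,z),$$
where $I(x,y,z)$ is the signed intersection number of the path with the oriented triangle $xyz$. The sum converges absolutely. It does not depend on the path because $\partial m=0$. This defines the *Hall potential* $\vartheta$ up to a constant. It grows at most linearly, and across an isolated layer it jumps by the Hall conductance of the layer.

The following is proved in Section 8.

**Proposition 2.1.**

1. $\vartheta$ is bounded if and only if $m=\partial\mu$ for a real 3-chain $\mu$.
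2. Modulo bounded functions, $\vartheta$ is independent of $K$, is additive under stacking, and depends only on the $\sim_Q$ class of $\psi$.

### 2.2 Localized charge

**Definition 2.2.** An invariant state $\psi$ has *localizable charge* if $\psi\sim_Q\omega$ for a state $\omega$ in which every $q_x$ has a sharp value.

Pulling the $q_x$ back along the equivalence gives commuting, almost local, integer valued observables. They generate the symmetry and have sharp values in $\psi\otimes\phi$. They play the role of the occupation numbers of a Wannier basis.

### 2.3 Main results

**Theorem 2.3.** For an invertible insulator $\psi$ on $\mathbb Z^3$ the following are equivalent:

(a) the Hall potential of $\psi$ is bounded;

(b) $\psi$ has localizable charge;

(c) $\psi\sim_Q\psi^\circ$.

If $\psi$ is SRE, they hold if and only if $\psi$ is $\sim_Q$ equivalent to an invariant product state.

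**Theorem 2.4.** Two invertible insulators on $\mathbb Z^3$ satisfy $\psi_1\sim_Q\psi_2$ if and only if $\psi_1\sim\psi_2$ and their Hall potentials differ by a bounded function.

For the gapped ground state of a periodic interaction one can take $K$ periodic. Then $\vartheta$ is linear up to a bounded function, and (a) says that the Hall conductivity vector vanishes. We also obtain a many-body counterpart of the main result of [7].

**Corollary 2.5.** An invertible insulator on $\mathbb Z^3$ which is invariant under an on-site antilinear automorphism fixing the charges has localizable charge.

We do not determine which potentials occur. Stacks of bosonic quantum Hall layers are expected to realize every class.

## 3 Locality

We use Lieb–Robinson bounds in the following form [11, 12, 19]. LGAs form a group and map chains to chains. Let $X$ be finite, let $a\in\mathcal A_X$, and let $X^{(r)}$ be the $r$-neighbourhood of $X$. Then $\alpha(a)$ is within $|X|\|a\|O(r^{-\infty})$ of $\mathcal A_{X^{(r)}}$. Changing the generator outside $X^{(r)}$ changes $\alpha(a)$ by at most the same amount. The constants depend only on the decay functions of the generators.

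In Sections 3–6, $\psi=\phi\circ\alpha$ is an SRE insulator with GNS vector $\Omega$. It is a product state with respect to the algebras $\tilde{\mathcal A}_X=\alpha^{-1}(\mathcal A_X)$. Put $E_x=\alpha^{-1}(|\phi_x\rangle\langle\phi_x|)$. For finite $X$, the space $\mathcal H(X)=\tilde{\mathcal A}_X\Omega$ is the range of $\prod_{x\notin X}E_x$, and $\mathcal H(X\cup Y)=\mathcal H(X)\otimes\mathcal H(Y)$ for disjoint $X,Y$.

### 3.1 Negligible errors

Our constructions depend on a large length $L$ and involve sets whose size is at most a power of $L$. We write $a\approx b$ if $\|a-b\|=O(L^{-\infty})$.

Parameters $\theta$ range over a box of bounded size and dimension, which may shrink from one construction to the next. All estimates are uniform in $\theta$ and in position. A family $a(\theta)$ is *tame* if it is smooth and each of its derivatives is bounded by a power of $L$. Since $\|\partial a\|\le C(\|a\|+\|a\|^{1/2}\|\partial^2a\|^{1/2})$ in supremum norms, a relation $\approx$ between tame families may be differentiated.

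*Near* means within distance $O(\sqrt L)$. An operator *lives near* $X$ if it is $\approx$ an element of $\mathcal A_Y$, with $Y$ near $X$. Equivalently one may use $\tilde{\mathcal A}_Y$.

### 3.2 Processes

A *process* is an ordered product of boundedly many unitary stages. Each stage is built from polynomially many *terms*, and each term has a *location* in $\mathbb R^3$. A stage is one of the following:

- the time ordered exponential, over unit time, of a sum of terms which are supported near their locations and form a 0-chain with bounds independent of $L$;
- a product of commuting unitaries, each living near its location.

Later we append one further stage of *end gates*. These live in disjoint balls of radius $O(\delta L)$ about their locations, where $\delta$ is a small constant. For processes with end gates, "near" means within $O(\delta L)$, with implied constants independent of $\delta$.

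**Lemma 3.1.** Let $W$ be a process.

1. Conjugation by $W$ or $W^*$ preserves the property of living near $X$. On such operators it depends, up to $\approx$, only on the terms near $X$.
2. If $W'$ arises from $W$ by adding or deleting terms located in $X$, then $W'W^*$ lives near $X$ and depends, up to $\approx$, only on the terms near $X$.
3. If the terms are tame, $W^*dW$ is a sum with one contribution for each term. This contribution lives near the location of the term and depends, up to $\approx$, only on the terms near it.
4. Let $\rho$ be a density matrix on some $\mathcal H(Y)$ with $\operatorname{tr}(\rho\,WE_xW^*)\approx1$ for all $x\notin X$. Then $W^*\rho W$ is, up to $\approx$, supported in $\mathcal H(X)$.

*Proof.* Item 1 follows stage by stage from the Lieb–Robinson bounds. Items 2 and 3 follow from item 1 and Duhamel's formula. For item 4, note that $W^*\rho W$ is, up to $\approx$, supported in $\mathcal H(Y')$ for a set $Y'$ of polynomial size. Now sum the expectations of $1-E_x$ over $x\in Y'\setminus X$. ∎

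In particular, if the states $W\Omega$ and $W'\Omega$ agree on operators living near any one point, then the two vectors agree up to a phase and a negligible error.

**Lemma 3.2.**

1. A tame family of unit vectors $\xi\in\mathcal H(X)$ is of the form $u\Omega$ with tame unitaries $u\in\tilde{\mathcal A}_X$. If $\xi(0)=\Omega$ we can take $u(0)=1$.
2. Let $W$ be a tame process such that $W\Omega$ is, up to $\approx$, in $\mathcal H(D\cup D')$, where $D$ and $D'$ are not near each other. Then $W\Omega\approx uu'\Omega$ for tame unitaries $u\in\tilde{\mathcal A}_D$ and $u'\in\tilde{\mathcal A}_{D'}$.
3. For a tame real function $\chi$ there is a tame $\varphi$ with $\varphi(\theta+2\pi1_A)-\varphi(\theta)=\chi(\theta)$, where $1_A$ is a coordinate vector. It inherits periodicity of $\chi$ in the other variables.

*Proof.* 1. Along rays from the origin solve
$$\dot u=\big(|\dot\xi\rangle\langle\xi|-|\xi\rangle\langle\dot\xi|+\langle\dot\xi,\xi\rangle|\xi\rangle\langle\xi|\big)u .$$
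The generator is tame and anti-Hermitian, so $u$ is tame. In the same way, $\dot u=[\dot P,P]u$ provides a tame unit section of a tame family $P$ of rank one projections.

2. By Lemma 3.1(1), the state $W\Omega$ has negligible correlations between $D$ and $D'$. Apply this to a sum of Schmidt projections on $D$, of total weight $\lambda$, and to its mirror image on $D'$. We get $\lambda\approx\lambda^2$. Hence one Schmidt weight is $\approx1$. The corresponding eigenprojections of the two reduced states are tame, and item 1 applies.

3. Let $\sigma(\theta_A)$ be a smooth step from $0$ to $1$, and take
$$\varphi(\theta)=\sum_{j\ge1}(\sigma\chi)(\theta-2\pi j1_A)-\sum_{j\ge0}\big((1-\sigma)\chi\big)(\theta+2\pi j1_A).\qquad∎$$

## 4 Twists and flux tubes

### 4.1 Blocks and handles

Let $\mathcal T_0$ be the standard (Freudenthal) triangulation of $\mathbb R^3$ with vertex set $\mathbb Z^3$. It refines $2\mathcal T_0$. We also need a triangulation $\mathcal T_1$ which equals $\mathcal T_0$ on $\{x_1\le0\}$ and $2\mathcal T_0$ on $\{x_1\ge2\}$. In the slab between them, each simplex of $2\mathcal T_0$ is the join of its faces in the two boundary planes, and we subdivide the first of these faces according to $\mathcal T_0$.

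Let $\mathcal T$ be either triangulation, scaled by $L$. We denote its vertices by $A,B,\dots$, its edges by $e$, its triangles by $f$ and its tetrahedra by $\tau$. Let $\lambda_A$ be the barycentric coordinates and $\lambda=\max_A\lambda_A\ge1/4$. The *block* $A$ consists of the lattice points at which $\lambda_A=\lambda$. Here and below, ties are broken by an infinitesimal shift in a fixed generic direction.

Put $\delta_1=0$, $\delta_2=\delta$ and $\delta_3=1/10$. For a simplex $s$ of dimension $k\ge1$ define
$$N_s=\{p:\lambda_A(p)\ge\lambda(p)-\delta_k\ \text{for all }A\in s\},\qquad H_s=N_s\setminus\bigcup_{s'\supsetneq s}N_{s'}.$$
So $N_e$ is the wall between two blocks, $N_f$ is a thin tube around a line where three blocks meet, and $N_\tau$ surrounds a point where four blocks meet. We call $H_s$ the *handle* of $s$. Since $\lambda_A$ has Lipschitz constant $O(1/L)$, there is $c>0$, independent of small $\delta$, with the following properties.

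**(G1)** If neither of $s,s'$ contains the other, then $H_s$ and $H_{s'}$ are at distance at least $c\delta L$. The distance is at least $cL$ unless both are edges. Likewise $H_s$ is at distance at least $c\delta L$ from the blocks not in $s$, and at least $cL$ if $s$ is not an edge.

**(G2)** The set $s(p)=\{A:\lambda_A(p)\ge\lambda(p)-1/5\}$ is a face of every tetrahedron containing $p$. If $N_s$ comes within $cL$ of $p$, then $s\subset s(p)$.

We fix $\delta$ so small that all distances $O(\delta L)$ below are much smaller than $cL$. The rim of $H_e$ is the polygonal curve
$$\Gamma_e=N_e\cap\partial\bigcup_{s\supsetneq e}N_s,$$
which has boundedly many corners.

### 4.2 Twisting unitaries

Fix a polarization $K$. Let $\theta$ be a finitely supported real function on the blocks, and put $\theta_x=\theta_A$ for $x\in A$. Let $U(\theta)$ be the time ordered exponential of
$$i\sum_{\{x,y\}}(\theta_x-\theta_y)\,e^{iu\theta\cdot Q}K_{xy}e^{-iu\theta\cdot Q},\qquad0\le u\le1. \tag{4.1}$$
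The evolution up to time $u$ is $U(u\theta)$. Differentiation shows that $U(\theta)=e^{i\theta\cdot Q}\exp\big(-i\sum_x\theta_x(q_x-(\partial K)_x)\big)$. Hence there are real numbers $c_A$ with
$$U(\theta)\Omega=e^{i\theta\cdot(Q-c)}\Omega. \tag{4.2}$$

We now set $K_{xy}=0$ for $|x-y|>\sqrt L$. We replace the other $K_{xy}$ by their normalized partial traces onto the ball of radius $2\sqrt L$ about $(x+y)/2$. They remain neutral, and (4.2) holds up to $\approx$.

The term of a pair $x\in A$, $y\in B$ with $A\neq B$ is located at its midpoint. We *allot* it to the triangle or tetrahedron whose handle contains this midpoint. If there is none, we allot it to the edge $AB$. A term allotted to $s$ is supported near $H_s$. By (G1) and neutrality, it depends only on the differences of the $\theta_A$ with $A\in s$.

For an edge $e=AB$, let $U_e(t)$, with $t=\theta_A-\theta_B$, be obtained by keeping only the terms allotted to $e$. If $K_e$ is the sum of the corresponding $K_{xy}$, then $U_e(t)=e^{itQ_A}e^{-it(Q_A-K_e)}$. Since $e^{2\pi iQ_A}=1$,
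$$U_e(t+2\pi)=U_e(t)\,\mathsf N,\qquad \mathsf N:=U_e(2\pi). \tag{4.3}$$

Away from $\Gamma_e$, the process $\mathsf N$ locally either has no terms or has those of $U(2\pi1_A)$, which preserves the state. So $\mathsf N^*\Omega$ agrees with $\Omega$ except near $\Gamma_e$, where it carries a flux tube.

### 4.3 Cutting flux tubes

**Proposition 4.1.** We have $\mathsf N^*\Omega\approx w_2w_1\Omega$, where each $w_i$ is a product of unitaries in algebras $\tilde{\mathcal A}_X$, over disjoint sets $X$ which each lie near a point of $\Gamma_e$.

*Proof. Step 1: a single cut.* Let $p\in\Gamma_e$ be a point which is not near a corner. Around $p$ the curve is a straight line $\Gamma$ and the block $A$ is a half-space. Extend this local picture to all of $\mathbb R^3$ by translations along $\Gamma$ and dilations about it. Using the untruncated $K$, we obtain an LGA $\beta$ which agrees with $\operatorname{Ad}\mathsf N$ near $p$, up to $\approx$.

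Put $\zeta=\psi\circ\beta$ and $\hat E_x=\beta^{-1}(E_x)$. In a ball about $x$ of radius proportional to $d(x,\Gamma)$, the generator of $\beta$ is, up to tails, either zero or that of an exact twist by $2\pi$. Therefore
$$\zeta(1-E_x)=O\big(d(x,\Gamma)^{-\infty}\big). \tag{4.4}$$

Cut the lattice by the plane through $p$ orthogonal to $\Gamma$. Let $\zeta_\pm$ be the restrictions of $\zeta$ to the algebras $\tilde{\mathcal A}$ of the two sides, and put $\zeta'=\zeta_-\otimes\zeta_+$. Consider the ball of radius $|x-p|/4$ about $x$. If it misses the plane, then $\zeta'=\zeta$ on it. Otherwise it is at distance at least $|x-p|/2$ from $\Gamma$, and by (4.4) both states are close to $\psi$ on it. Since $\zeta(\hat E_x)=1$, we find
$$\zeta'(1-\hat E_x)=O(|x-p|^{-\infty}). \tag{4.5}$$

The state $\zeta$ is the product state characterized by the $\hat E_x$. By (4.5), $\zeta'$ has a finite expected number of excitations above it, so $\zeta'$ is normal in the GNS representation of $\zeta$. Thus $\zeta'$ is a type I factor state, and so are $\zeta_\pm$ (this is the split property [17]). Each of $\zeta_\pm$ is then a countable convex combination of pure states.

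It follows that $\zeta'$ is a convex combination of vector states of this representation, each of which is a product across the plane. By (4.5), for one of them the expectation of $\sum_{|x-p|>\sqrt L}(1-\hat E_x)$ is negligible. Up to $\approx$, this state is obtained from $\zeta$ by a unitary in $\beta^{-1}(\tilde{\mathcal A}_{B_{\sqrt L}(p)})$, and hence by a unitary $g_p\in\tilde{\mathcal A}_{B_{2\sqrt L}(p)}$. We conclude that, on operators living near $p$, the state $g_p\mathsf N^*\Omega$ is $\approx$ a product across the plane.

*Step 2: many cuts.* Choose constants $1\ll C_1\ll C_2$. Place points $p$ on $\Gamma_e$ at distance at least $C_2\sqrt L$ from each other and from the corners, leaving arcs of length $O(\sqrt L)$. Put $W=\prod_pg_p\,\mathsf N^*$. By Lemma 3.1(4), $W\Omega$ is $\approx$ a unit vector $\eta\in\mathcal H(T)$, where $T$ is the $C_1\sqrt L$-neighbourhood of $\Gamma_e$. The planes cut $T$ into pieces $T_j$ of diameter $O(\sqrt L)$.

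Let $\rho_j$ be the product of the restrictions of $\eta$ to $T_j$ and to $T\setminus T_j$. Each $WE_xW^*$ lives in a ball of radius $C_1\sqrt L$. If this ball meets both $T_j$ and $T\setminus T_j$, it is close to one of the points $p$, where $\eta$ factorizes. Hence $\rho_j$ and $\eta$ agree up to $\approx$ on all these projections, and $\rho_j\approx|\eta\rangle\langle\eta|$ by Lemma 3.1(4).

So the restriction of $\eta$ to each $T_j$ is pure up to $\approx$. Therefore $\eta\approx w_1\Omega$, with $w_1$ a product of unitaries on the $T_j$. Take $w_2=\prod_pg_p^*$. ∎

## 5 Periodic twists and the Hall potential

A family of vectors is *periodic* if shifting any $\theta_A$ by $2\pi$ changes it negligibly. We add a neutral factor $\mathbb C^4\otimes\mathbb C^2$ in a fixed vector to each site. Nothing acts on it unless we say so.

### 5.1 Closing the walls

**Lemma 5.1.** For each edge $e$ there is a tame process $z_e(t)$ such that $U_e(t)z_e(t)\Omega$ is periodic. Its terms are located on $\Gamma_e$ and are trivial at $t=0$.

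*Proof.* Write each gate of Proposition 4.1 as $e^{ih}$ with $\|h\|\le\pi$. Let $G(t)$, $0\le t\le2\pi$, be a smooth generator which vanishes near the endpoints and runs first $w_1$ and then $w_2$. Extend it by $G(t+2\pi)=\mathsf N^*G(t)\mathsf N$, and solve $\dot z_e=iGz_e$ with $z_e(0)=1$. For bounded $t$ this is a product of boundedly many stages of commuting gates.

We have $z_e(t+2\pi)=\mathsf N^*z_e(t)\mathsf N\,w_2w_1$. By (4.3),
$$U_e(t+2\pi)z_e(t+2\pi)\Omega=U_e(t)z_e(t)\,\mathsf Nw_2w_1\Omega\approx U_e(t)z_e(t)\Omega.\qquad∎$$

Each term of $z_e$ is located in the handle of a unique triangle or tetrahedron containing $e$, which we call its *owner*.

### 5.2 Closing the tubes

For $f\subset\tau$, let $D_{f,\tau}$ be a ball of radius $O(\delta L)$ about the point where the axis of the tube $N_f$ enters $N_\tau$. We take it large enough to contain all points near both $H_f$ and $N_\tau$. These balls are disjoint.

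We will choose tame end gates $y_{f,\tau}(\theta)\in\tilde{\mathcal A}_{D_{f,\tau}}$. They depend only on the differences of the angles of $f$, and $y_{f,\tau}(0)=1$. For a subcomplex $\mathcal S$ of bounded size, define the process
$$W_{\mathcal S}(\theta)=U_{\mathcal S}(\theta)\,z_{\mathcal S}(\theta)\,y_{\mathcal S}(\theta),$$
whose three factors are as follows:

- $U_{\mathcal S}$ contains the terms of (4.1) allotted to simplices of $\mathcal S$.
- $z_{\mathcal S}$ contains those terms of the $z_e$, $e\in\mathcal S$, whose owner is not in $\mathcal S$. The edges are taken in a fixed order.
- $y_{\mathcal S}$ contains the $y_{f,\tau}$ with $f\in\mathcal S$ and $\tau\notin\mathcal S$.

Write $\bar s$ for the complex of all faces of $s$. Thus $W_{\bar e}=U_ez_e$. Property (G2) gives the following principle.

**(L)** Near a point $p$, the process $W_{\mathcal S}$ has the same terms as $W_{\mathcal S\cap\overline{s(p)}}$. If $s(p)\in\mathcal S$, these are the terms of $U(\theta)$.

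**Lemma 5.2.** Given the $z_e$ with $e\subset f$, the two end gates of $f$ can be chosen so that $W_{\bar f}\Omega$ is periodic.

*Proof.* Let $D,D'$ be the two balls, and let $W^0$ be $W_{\bar f}$ without its end gates. Set one angle of $f$ to zero and call the others $\theta_1,\theta_2$.

Near a point which is not near $H_f$, the terms of $W^0$ are those of a single $W_{\bar e}$, by (G1). Near a point which is near $H_f$ but outside $D\cup D'$, they are those of $U(\theta)$. In both cases the local state is periodic. Put
$$S_j(\theta)=W^0(\theta)^*W^0(\theta+2\pi1_j),\qquad j=1,2.$$
By Lemmas 3.1(4) and 3.2(2), $S_j\Omega\approx u_ju_j'\Omega$ with tame unitaries at $D$ and $D'$.

For vector valued functions of $\theta$ define
$$(\mathbf S_j\xi)(\theta)=S_j(\theta)\,\xi(\theta+2\pi1_j),\qquad T_j=u_j'^*\,\mathbf S_j,\qquad T_j'=u_j^*\,\mathbf S_j .$$
For $a$ living near $D$ we have $u_j'^*S_ja\Omega\approx(S_jaS_j^*)u_j\Omega$. So $T_j$ preserves the functions with values supported near $D$, and so does its inverse. The same holds for $T'_j$ and $D'$. For such functions $\xi$ and $\xi'$,
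$$\mathbf S_j(\xi\otimes\xi')\approx T_j\xi\otimes T_j'\xi'. \tag{5.1}$$

The $\mathbf S_j$ commute exactly. Hence, on these functions, $T_1T_2\approx e^{i\chi}T_2T_1$ and $T_1'T_2'\approx e^{-i\chi}T_2'T_1'$ for a tame real function $\chi$. Multiply $T_2$ by $e^{i\varphi}$ and $T_2'$ by $e^{-i\varphi}$, where $\varphi(\theta+2\pi1_1)-\varphi(\theta)=-\chi(\theta)$. This preserves (5.1) and makes both pairs commute up to $\approx$.

Choose smooth real functions $\rho_1,\dots,\rho_4$ on $\mathbb R^2$, each supported in a square of side less than $2\pi$, with $\rho_1(0)=1$ and $\sum_{i,k}\rho_i(\theta+2\pi k)^2=1$. Let $|1\rangle,\dots,|4\rangle$ be a basis of an auxiliary $\mathbb C^4$ in $D$, with $|1\rangle$ the reference vector. Put
$$\xi=\sum_{i=1}^4\sum_{k\in\mathbb Z^2}T_1^{k_1}T_2^{k_2}(\rho_i\Omega)\otimes|i\rangle .$$
For each $\theta$ and $i$ at most one $k$ contributes. So $\xi$ is a tame unit vector, supported near $D$, with $T_j\xi\approx\xi$ and $\xi(0)=\Omega$. Construct $\xi'$ in the same way.

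Enlarge the balls by $O(\sqrt L)$. Lemma 3.2(1) gives end gates with $y\Omega\approx\xi$ and $y'\Omega\approx\xi'$. By (5.1), $\mathbf S_j(yy'\Omega)\approx yy'\Omega$, which is the claim. ∎

Any choice of all $z_e$ and $y_{f,\tau}$ with the properties stated in Lemmas 5.1 and 5.2 is called a *closing* of $\mathcal T$.

### 5.3 Chern numbers

Fix a closing and put $\xi_\tau=W_{\bar\tau}\Omega$. By (L), near any point this process coincides with $U(\theta)$ or with $W_{\bar s}$ for a proper face $s$ of $\tau$. So its local states are periodic, and Lemma 3.1(4) gives
$$\xi_\tau(\theta+2\pi1_A)\approx e^{i\chi_A(\theta)}\xi_\tau(\theta)$$
with tame real functions $\chi_A$. Shifting two angles in either order shows that
$$\frac1{2\pi}\big[\chi_B(\theta+2\pi1_A)-\chi_B(\theta)-\chi_A(\theta+2\pi1_B)+\chi_A(\theta)\big]$$
is $\approx$ an integer. We call these integers the *Chern numbers* of $\tau$. By Stokes' theorem they are, up to $\approx$, the integrals over the $(\theta_A,\theta_B)$-square of the Berry curvature $\mathcal F_{\bar\tau}$, where
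$$\mathcal F_{\mathcal S}=\frac i{2\pi}\,d\,\psi(W_{\mathcal S}^*dW_{\mathcal S}).$$

From here until the end of Section 6 we assume that $m=\partial\mu$ for a real 3-chain $\mu$.

For an oriented triangle $f$, let $m(f)$ be the sum of $m_{xyz}$ over its three blocks. Define $\mu(\tau)$ similarly, with $\tau$ positively oriented. Quadruples of blocks which do not span a simplex contribute negligibly to $\partial\mu$. So if $f$ is oriented as part of the boundary of $\tau$, and $\tau_f$ is the tetrahedron on its other side, then
$$m(f)\approx\mu(\tau_f)-\mu(\tau). \tag{5.2}$$

**Lemma 5.3.** There are real numbers $b_f$, bounded by a fixed power of $L$, such that the Chern number of $\tau$ for the edge $AB$ is $\approx\pm(b_f-b_{f'})$, where $f,f'$ are the two faces of $\tau$ containing $AB$. Up to $\approx$, the number $b_f$ depends only on the two tetrahedra containing $f$ and on the closing of $f$ and its edges.

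*Proof.* Let $\mathcal F_{\mathcal S}(\tau)$ be the contribution to $\mathcal F_{\mathcal S}$ of the terms located in the tetrahedron $\tau$, as in Lemma 3.1(3). By (L) and (G2), $\mathcal F_{\bar s}(\tau)\approx\mathcal F_{\overline{s\cap\tau}}(\tau)$. A 2-form in one variable vanishes, so only triangles and tetrahedra $s\cap\tau$ contribute:
$$\mathcal F_{\bar\tau}\approx\mathcal F_{\bar\tau}(\tau)+\sum_{f\subset\tau}\mathcal F_{\bar f}(\tau_f),\qquad\mathcal F_{\bar f}\approx\mathcal F_{\bar f}(\tau)+\mathcal F_{\bar f}(\tau_f). \tag{5.3}$$

We compute $\mathcal F_{\bar\tau}(\tau)$. By (L), the terms located in or near $\tau$ are those of $U(\theta)$. If $G_{xy}(u)$ is the summand of (4.1), it contributes $i\int_0^1\psi\big(U(u\theta)^*\,dG_{xy}(u)\,U(u\theta)\big)du$ to $\psi(U^*dU)$. By (4.2) this is
$$\approx i\,\psi(K_{xy})\,d(\theta_x-\theta_y)+\frac i2(\theta_x-\theta_y)\sum_z\kappa_{z,xy}\,d\theta_z,\qquad\kappa_{z,xy}=\psi(i[q_z,K_{xy}]).$$
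Neutrality gives $\sum_z\kappa_{z,xy}=0$. So the contribution to the curvature is
$$\frac1{4\pi}\sum_z\kappa_{z,xy}\,d(\theta_y-\theta_x)\wedge d(\theta_z-\theta_x).$$
This vanishes unless $x,y,z$ lie in the three blocks of a face of $\tau$.

For $f=ABC$ oriented as part of the boundary of $\tau$, put
$$\omega_{\tau,f}=\frac1{4\pi^2}\,d(\theta_B-\theta_A)\wedge d(\theta_C-\theta_A).$$
Then $\mathcal F_{\bar\tau}(\tau)\approx\sum_fh_{\tau,f}\,\omega_{\tau,f}$ with constants $h_{\tau,f}$. The line where the blocks of $f$ meet lies in $\tau\cup\tau_f$. Comparing with the definition of $m$, and using $\omega_{\tau_f,f}=-\omega_{\tau,f}$, we get $h_{\tau,f}-h_{\tau_f,f}\approx m(f)/2$.

Define functions $g_{\tau,f}$ of the angle differences of $f$ by
$$g_{\tau,f}\,\omega_{\tau,f}=h_{\tau,f}\,\omega_{\tau,f}+\mathcal F_{\bar f}(\tau_f).$$
Then (5.3) becomes
$$\mathcal F_{\bar\tau}\approx\sum_{f\subset\tau}g_{\tau,f}\,\omega_{\tau,f},\qquad(g_{\tau,f}-g_{\tau_f,f})\,\omega_{\tau,f}\approx\tfrac12m(f)\,\omega_{\tau,f}+\mathcal F_{\bar f}. \tag{5.4}$$

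The $(\theta_A,\theta_B)$-component of $\mathcal F_{\bar\tau}$ is $\pm(g_{\tau,f}-g_{\tau,f'})/4\pi^2$, where $f\cap f'=AB$. Since $\mathcal F_{\bar\tau}$ is periodic, so is $g_{\tau,f}-g_{\tau,f'}$ for any two faces. Taking for $f'$ the face opposite to $A$ shows that $g_{\tau,f}$ itself is periodic in $\theta_A$. Let $\bar g_{\tau,f}$ be its mean over a period square. The Chern numbers are then $\approx\pm(\bar g_{\tau,f}-\bar g_{\tau,f'})$.

Finally, $\mathcal F_{\bar f}$ has negligible integral because $W_{\bar f}\Omega$ is periodic as a vector. By (5.2) and (5.4), the number
$$b_f=\bar g_{\tau,f}+\tfrac12\mu(\tau)$$
is the same, up to $\approx$, for both tetrahedra containing $f$. It has the stated properties. ∎

### 5.4 Absence of drift

**Proposition 5.4.** For all large $L$ there is a closing of $L\mathcal T_0$ for which all Chern numbers vanish.

*Proof.* Fix a closing of $L\mathcal T_0$ for every large $L$. Let $b_L(p)\in\mathbb R/\mathbb Z$ be the class of $b_f$, for a triangle $f$ nearest to $p$. By Lemma 5.3, for any closing of either triangulation, triangles at distance $O(L)$ have the same $b_f$ modulo $\mathbb Z$, up to $\approx$. In particular,
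$$\operatorname{dist}\big(b_L(p),b_L(p')\big)\le\epsilon_L\quad\text{for }|p-p'|\le L,\qquad\epsilon_L=O(L^{-\infty}).$$

Next translate $L\mathcal T_1$ by a vector of $2L\mathbb Z^3$ so that its transition slab is within $O(L)$ of $p$. Beyond distance $10L$ from the slab, use the given closing of $L\mathcal T_0$ on one side and that of $2L\mathcal T_0$ on the other. This is possible because handles are defined by barycentric coordinates, and the two truncations of $K$ differ negligibly. Complete this to a closing by Lemmas 5.1 and 5.2.

On the two sides the numbers $b_f$ are those of the two given closings, up to $\approx$. Therefore, after enlarging $\epsilon_L$, we also have $\operatorname{dist}(b_L(p),b_{2L}(p))\le\epsilon_L$.

Given any $p,p'$, pass to a scale $2^jL\ge|p-p'|$. We obtain
$$\operatorname{dist}\big(b_L(p),b_L(p')\big)\le3\sum_{j\ge0}\epsilon_{2^jL}\approx0,$$
uniformly in $p$ and $p'$. So there are $b_*\in[0,1)$ and integers $k_f$ with $b_f-k_f\approx b_*$ for all $f$. The $k_f$ are bounded by a fixed power of $L$.

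Let $\zeta:\mathbb R^2\to\mathbb C^2$ be a smooth unit vector which lifts a degree one map from the torus to $\mathbb{CP}^1$, with $\zeta(0)$ the reference vector, taken real. Use the auxiliary qubits to extend the end gates of $f$. At one end they additionally prepare $\zeta(\pm k_f\theta_1,\theta_2)$, and at the other end its complex conjugate.

The product of these two vectors is periodic and each is tame, so we again have a closing. With the appropriate sign, $b_f$ has decreased by $k_f$. All Chern numbers are now negligible integers, hence zero. ∎

## 6 Approximately localized charge

### 6.1 Local implementation of twists

We work on $L\mathcal T_0$ with the closing of Proposition 5.4.

**Proposition 6.1.** There are integers $\nu_A$, and tame unitaries $R_s(\theta)$ for the simplices of positive dimension, with the following properties. Each $R_s$ is supported on the blocks of $s$, depends only on the differences of their angles, and satisfies $R_s(0)=1$. For $\theta$ supported on boundedly many blocks,
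$$\prod_\tau R_\tau\prod_fR_f\prod_eR_e\;\Omega\approx e^{i\theta\cdot(Q-\nu)}\Omega. \tag{6.1}$$
The products run over the simplices meeting these blocks, in any order within each dimension. Each factor may be evaluated at its own representative of $\theta$ modulo $2\pi$.

*Proof. The gates.* Since the Chern numbers vanish, we can remove the functions $\chi_A$ one after the other by Lemma 3.2(3). Indeed, once $\chi_A\approx0$, the remaining ones are periodic in $\theta_A$. This gives a tame real function $\varphi_\tau$ of the angle differences, with $\varphi_\tau(0)=0$, such that $e^{i\varphi_\tau}\xi_\tau$ is periodic.

Put $\hat W_{\mathcal S}=\exp(i\sum_{\tau\in\mathcal S}\varphi_\tau)W_{\mathcal S}$. Then $\hat W_{\bar s}\Omega$ is periodic for every $s$. Let $\dot s$ be the complex of proper faces of $s$, and define
$$R_s=\hat W_{\bar s}\hat W_{\dot s}^*.$$
By Lemma 3.1(2), $R_s$ lives near $H_s$. By (G1), a partial trace followed by polar decomposition moves it negligibly into the blocks of $s$.

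Build a subcomplex by adding simplices in order of increasing dimension. When $s$ is added to $\mathcal S$, only terms near $H_s$ change. By (G1), the processes $W_{\mathcal S}$ and $W_{\dot s}$ have the same terms there. For an edge $s$ we use here that no end gates are present yet. Lemma 3.1(2) gives
$$\hat W_{\mathcal S\cup\{s\}}\approx R_s\hat W_{\mathcal S}.$$

We claim, by induction on the number of simplices, that $\hat W_{\mathcal S}\Omega$ is periodic. Let $\theta'\equiv\theta$ modulo $2\pi$. Since $\hat W_{\bar s}\Omega$ and $\hat W_{\dot s}\Omega$ are periodic, the unitary $R_s(\theta)^*R_s(\theta')$ has expectation $\approx1$ in $\hat W_{\dot s}(\theta)\Omega$. It lives near $H_s$, so it also has expectation $\approx1$ in $\hat W_{\mathcal S}(\theta)\Omega$. This proves the claim, and shows that the representative used in each factor is irrelevant.

If $\mathcal S$ is generated by the tetrahedra meeting the support of $\theta$, then $W_{\mathcal S}(\theta)=U(\theta)$. By (4.2), the left side of (6.1) is therefore $\approx e^{i\Theta(\theta)}e^{i\theta\cdot Q}\Omega$, with
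$$\Theta=\sum_\tau\varphi_\tau-\theta\cdot c .$$

*The phase.* Both vectors are periodic. Hence there are integers $\nu_A$ such that $\Theta'=\Theta+\nu\cdot\theta$ is periodic as a real function, up to $\approx$. Each $\partial_A\Theta'$ depends on boundedly many angles and is invariant under a common shift of them.

Choose a smooth compactly supported $\rho$ with $\sum_j\rho(t+2\pi j)=1$, and define
$$(\mathsf P_Ag)(\theta)=\sum_j\rho(\theta_A+2\pi j)\,g(\theta+2\pi j1_A).$$
The operator $\mathsf P=\prod_A\mathsf P_A$ maps functions to periodic functions of the same variables and fixes periodic ones. Let $\hat\varphi_\tau$ be the average of $\mathsf P\varphi_\tau$ over common shifts of the angles. It is tame, periodic and shift invariant.

We have $\partial_A\mathsf P\Theta'\approx\partial_A\Theta'$. Averaging over shifts does not change the right side, and it turns $\mathsf P$ of each linear term into a constant. Therefore $\sum_\tau\partial_A\hat\varphi_\tau\approx\partial_A\Theta'$.

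Replace $\varphi_\tau$ by $\varphi_\tau-\hat\varphi_\tau+\hat\varphi_\tau(0)$. This preserves all periodicity statements and changes $\Theta$ into $-\nu\cdot\theta$, up to $\approx$. ∎

### 6.2 Rotors

**Proposition 6.2.** Let $\psi$ be an SRE insulator with bounded Hall potential, and let $\epsilon>0$. For all large $L$ there are an invariant product state $\phi'$ and a charge conserving circuit $\gamma$ with the following property. In the state $(\psi\otimes\phi')\circ\gamma$, each block $A$ has charge $\nu_A$ with probability at least $1-\epsilon$. The range of $\gamma$ is at most $CL$, with $C$ universal.

*Proof.* Give each block a rotor $L^2(\mathbb R/2\pi\mathbb Z)$ with charge $n_A=-i\partial_A$, in the state $1$. Evaluate each $R_s$ at the representative whose first angle is zero and whose other angles lie in $[0,2\pi)$. This defines a unitary multiplication operator $\mathbf R_s$ on the blocks and rotors of $s$. It commutes with $\sum_{A\in s}n_A$. Since $e^{-i\theta\cdot Q}n_Ae^{i\theta\cdot Q}=n_A+Q_A$, the gate
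$$V_s=e^{-i\theta\cdot Q}\,\mathbf R_s^*\,e^{i\theta\cdot Q}$$
is neutral. It acts only on the blocks and rotors of $s$.

Apply these gates first for tetrahedra, then for triangles, then for edges. A periodic colouring arranges them in a universal number of layers.

The charge of a block $A$ is affected only by a bounded set of gates. To compute its distribution we may thus set the angles of all distant blocks to zero. By (6.1), the resulting finite circuit maps $\Omega\otimes1$ to the wave function
$$\approx e^{-i\theta\cdot(Q-\nu)}\Omega,$$
on which $Q_A+n_A=\nu_A$. This proves the claim with infinite-dimensional rotors.

Now fix $L$. The $R_s$ are uniformly Lipschitz on their fundamental domains, and there are finitely many isomorphism types of blocks. By the Arzelà–Ascoli theorem, an arbitrarily small uniform change leaves only finitely many different gates up to translation.

Write each of them as $e^{iH}$ with $H$ bounded and neutral, and compress $H$ to the subspace where all $|n_A|\le M$. The new gates are neutral and converge strongly to the old ones as $M\to\infty$. Only finitely many configurations of gates affect a block, and their inputs lie in finite-dimensional spaces. So a single $M$ works for all blocks. Place each truncated rotor at a site of its block. ∎

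## 7 From approximate to exact localization

### 7.1 Removing the errors

**Proposition 7.1.** There is a universal $\epsilon_0>0$, and for each SRE insulator $\psi$ a length $\ell_0$, with the following property. Let $\ell\ge\ell_0$ be an integer. Let $\omega=(\psi\otimes\phi')\circ\gamma$, where $\phi'$ is an invariant product state and $\gamma$ is a charge conserving circuit of range at most $\ell$.

Let $P_j$ be neutral projections with disjoint supports of diameter at most $\ell$. Assign each to a point of its support. For a cube $S$ of the grid $\ell\mathbb Z^3$, let $P_S$ be the product of those assigned to points of $S$.

If $\omega(1-P_S)\le\epsilon_0^2$ for all $S$, then there is a charge conserving LGA $\beta$ with $\omega(\beta(P_j))=1$ for all $j$.

*Proof.* In this proof $\Omega$ is the GNS vector of $\omega$, and implied constants are universal unless they occur in $O(\ell^{-\infty})$.

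For every ball $B_r$ with $r\ge\ell$ there is a projection $\Pi\in\mathcal A_{B_{5r}}$ such that
$$\|(1-\Pi)\Omega\|\le\eta,\qquad\|\Pi a\Pi-\omega(a)\Pi\|\le\eta\|a\|\quad(a\in\mathcal A_{B_r}). \tag{7.1}$$
Here $\eta=\eta(\ell)=O(\ell^{-\infty})$ is decreasing and depends only on $\psi$. To obtain $\Pi$, approximate $\prod_{x\in B_{3r}}E_x$ by a projection supported in $B_{4r}$. Then tensor it with the projection onto $\phi'$ in $B_{2r}$ and apply $\gamma^{-1}$.

*One step.* Suppose that $\|(1-P_S)\Omega\|\le\epsilon$ for all $S$, and that $\eta\le\epsilon^4$. By (7.1), correlations between $B_r$ and the complement of $B_{5r}$ are $O(\eta)$. Call two cubes *neighbours* if their distance is at most a suitable universal multiple of $\ell$. Then
$$\|(1-P_S)(1-P_{S'})\Omega\|=O(\epsilon^2)\quad\text{unless $S,S'$ are neighbours.} \tag{7.2}$$

Order the cubes lexicographically, and define the projections
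$$a_S=(1-P_S)\prod_{S'<S,\ S'\text{ neighbour of }S}P_{S'} .$$
Choose $\Pi$ as in (7.1) for a ball of radius $O(\ell)$ containing the support of $a_S$. Let $v_S$ be the average of $a_S\Pi$ over the charge rotations. Since $a_S$ is neutral and $\omega$ is invariant, (7.1) gives
$$\|v_S\|\le2\epsilon,\qquad v_S\Omega=a_S\Omega+O(\epsilon^2),\qquad v_S^*\Omega=O(\epsilon^2).$$
The last bound uses $\omega(a_S)\le\epsilon^2$. The gates $\exp(v_S^*-v_S)$ are neutral. Arrange them in a universal number of layers.

Fix a cube $S_0$, and let $\mathcal N$ be the set of its neighbours, including itself. Let $u$ be the product of a bounded set of gates which contains those of $\mathcal N$ and all those that affect $P_{S_0}$. Then
$$u\Omega=\Omega-\sum_Sa_S\Omega+O(\epsilon^2),$$
where the sum runs over the gates of $u$. Apply $1-P_{S_0}$.

By (7.2), the terms with $S\notin\mathcal N$ are $O(\epsilon^2)$. For $S\in\mathcal N$ we may replace $a_S$ by $(1-P_S)\prod_{S'\in\mathcal N,\,S'<S}P_{S'}$ at a cost $O(\epsilon^2)$. Indeed, every factor inserted or deleted belongs to a cube which is not a neighbour of $S$ or not a neighbour of $S_0$.

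The new terms add up to $1-\prod_{S\in\mathcal N}P_S$, which acts as the identity on the range of $1-P_{S_0}$. Hence
$$\|(1-P_{S_0})u\Omega\|=O(\epsilon^2).$$

*Iteration.* Choose a universal integer $\Lambda\ge2$ so that the composed circuit has range at most $\Lambda\ell$. The new state satisfies the hypotheses at scale $\Lambda\ell$, with error $C\epsilon^2$. We can therefore repeat the step at the scales $\Lambda^k\ell$, with
$$\epsilon_{k+1}=\max\big\{C\epsilon_k^2,\ \eta(\Lambda^{k+1}\ell)^{1/4}\big\}.$$
Choose $\epsilon_0\le1/(2C)$, and $\ell_0$ with $\eta(\ell_0)\le\epsilon_0^4$. Then $\epsilon_k\to0$, and consequently $\epsilon_k$ decays faster than any power of $\Lambda^k$.

Run the circuit of step $k$ smoothly during a time $2^{-k-1}$. Its generators have norm $O(2^k\epsilon_k)$ and range $O(\Lambda^k\ell)$. So the concatenation is a charge conserving LGA $\beta$. The state $\omega\circ\beta$ is the limit of the iterates, and it has $P_j=1$ for all $j$. ∎

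### 7.2 Proofs of the main results

*Proof of Theorem 2.3.* Clearly (c) implies (b). Section 8 shows that (b) implies (a).

Assume (a), first for an SRE insulator $\psi$. Let $P_A$ be the projection onto charge $\nu_A$ in the block $A$. Proposition 6.2 provides the hypotheses of Proposition 7.1 with $\ell=O(L)$. Hence $\psi\sim_Q\omega$ for a state $\omega$ with $\omega(P_A)=1$ for all $A$.

Choose an invariant product state $\phi$ of the same system with charge $\nu_A$ in each block. Stack the system with a copy whose charges are zero. On each block, swap the two copies on the range of $P_A\otimes P_A$ and do nothing on its complement. These gates are neutral, and they map $\omega\otimes\phi^\circ$ to $\phi\otimes\omega^\circ$. Thus
$$\psi\sim_Q\omega\sim_Q\omega^\circ\sim_Q\psi^\circ .$$
Since $\psi$ is SRE, $\psi^\circ$ is $\sim_Q$ equivalent to a product state. Conversely, equivalence to an invariant product state implies (b).

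Now let $\psi$ be invertible, with $\psi\otimes\psi'$ SRE. Then $\psi\otimes\psi'^\circ$ is an SRE insulator with the same Hall potential as $\psi$. By the case just proved it is $\sim_Q$ equivalent to a product state. The same is trivially true of $\psi'^\circ\otimes\psi^\circ$. Therefore
$$\psi\sim_Q\psi\otimes\psi'^\circ\otimes\psi^\circ\sim_Q\psi^\circ.\qquad∎$$

*Proof of Theorem 2.4.* The conditions are necessary by Proposition 2.1.

For sufficiency, let $\bar\psi_2$ be the complex conjugate of $\psi_2$ in a product basis of charge eigenvectors. It is an invertible insulator. Conjugating a polarization shows that its Hall chain is opposite to that of $\psi_2$. Theorem 2.3 gives
$$\psi_1\otimes\bar\psi_2\sim_Q(\psi_1\otimes\bar\psi_2)^\circ\sim_Q(\psi_2\otimes\bar\psi_2)^\circ\sim_Q\psi_2\otimes\bar\psi_2 .$$
Let $\psi'$ be an inverse of $\bar\psi_2\otimes\psi_2$, with zero charges. By Theorem 2.3, $\bar\psi_2\otimes\psi_2\otimes\psi'$ is $\sim_Q$ equivalent to a product state. Stacking the displayed equivalence with $\psi_2\otimes\psi'$ gives $\psi_1\sim_Q\psi_2$. ∎

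*Proof of Corollary 2.5.* The antilinear automorphism maps a polarization with potential $\vartheta$ to one with potential $-\vartheta$. By Proposition 2.1, $2\vartheta$ is bounded. ∎

## 8 Localizable charge implies a bounded Hall potential

A state with sharp on-site charges has the polarization $K=0$. So the implication (b)⇒(a) follows from Proposition 2.1, which we now prove. The computations in item 2 follow the pattern of [11, 12].

*Proof of Proposition 2.1.* 1. If $m=\partial\mu$, then $\vartheta$ is, up to sign and a constant, the sum of $\mu_{xyzw}$ times the signed indicator functions of the tetrahedra $xyzw$. This is bounded.

For the converse, construct by induction on the dimension a chain map $\pi$ into the simplicial chains of $\mathcal T_0$, and a chain homotopy $\mathsf D$ between $\pi$ and the identity. Since boxes are contractible, we can arrange that the images of a simplex are supported in its bounding box, with $\ell^1$-norm bounded by a power of its diameter. Then $\pi m$ and $\mathsf Dm$ are chains in our sense, and $m=\pi m+\partial\mathsf Dm$.

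If $\vartheta$ is bounded, so is the potential of $\pi m$. The latter is constant on each tetrahedron of $\mathcal T_0$. Its values define a real 3-chain with boundary $\pm\pi m$.

2. For a 0-chain $a$ and 1-chains $b,b'$ define
$$\{a,b\}_{xyz}=i[a_x,b_{yz}]+i[a_y,b_{zx}]+i[a_z,b_{xy}],$$
$$\{b,b'\}_{x_0x_1x_2x_3}=\frac14\sum_{\sigma\in S_4}\operatorname{sgn}(\sigma)\,i[b_{x_{\sigma0}x_{\sigma1}},b'_{x_{\sigma2}x_{\sigma3}}].$$
These are chains, and
$$m=2\pi\,\psi(\{q,K\}),\qquad\partial\{b,b'\}=\{\partial b,b'\}-\{\partial b',b\}.$$
If the GNS vector is an eigenvector of every $a_x$, then $\psi(\{a,b\})=0$.

Let $K+\Delta$ be a second polarization. Then the GNS vector is an eigenvector of every $(\partial\Delta)_x$, so
$$\psi(\{q,\Delta\})=\psi(\{\partial K,\Delta\})=\partial\,\psi(\{K,\Delta\}).$$
By item 1, the two potentials differ by a bounded function.

Polarizations add under stacking, and invariant product states have $K=0$. It remains to consider $\psi_t=\psi\circ\alpha_t$ for a neutral generator $F$. Put $J_{xy}=i[F_y,q_x]-i[F_x,q_y]$, so that $(\partial J)_x=\sum_yi[F_y,q_x]$. Then
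$$K_t=\alpha_t^{-1}\Big(K+\int_0^t\alpha_u(J(u))\,du\Big)$$
is a polarization of $\psi_t$, because $q-\partial K_t=\alpha_t^{-1}(q-\partial K)$.

Since the $q_x$ commute, the Jacobi identity gives $\{q,J\}=0$. Hence also $\psi_t(\{\partial K_t,J\})=0$. Differentiating the Hall chain, we find
$$\frac{\dot m_t}{2\pi}=\psi_t\big(\{\partial J,K_t\}+\{q,J\}\big)=\partial\,\psi_t(\{J,K_t\}).$$
So $m_1-m_0$ is the boundary of a real 3-chain, and item 1 completes the proof. ∎

**Remark.** Two features of spin systems in three dimensions entered the proof: flux defects are one-dimensional, and they can always be cut. For fermions one would also have to exclude that a flux tube carries a Majorana chain, and to keep track of parity at the cuts. In four dimensions a flux defect is a two-dimensional invertible state, and the Hall response is not expected to be the only obstruction.
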